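\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}

\newcommand{\DT}{\operatorname{Destop}}
\newcommand{\AT}{\operatorname{Asctop}}
\newcommand{\PW}{\operatorname{Pword}}
\newcommand{\rev}{\operatorname{rev}}
\newcommand{\Sn}{\mathcal{S}_n}
\newcommand{\slot}{{\lozenge}}
\newcommand{\lock}{{\blacklozenge}}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\setlist[enumerate]{label=\textup{(\roman*)},itemsep=1pt,topsep=4pt}

\title{A short proof of the refined Wilf-equivalences\\
$2143\sim3421$ and $1243\sim3412$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhang and Zhao found bijections from $2143$-avoiding to $3421$-avoiding
permutations, and from $1243$-avoiding to $3412$-avoiding permutations, that
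preserve the descent tops and the ascent tops and reverse the order of the
peaks. We give a short proof that uses no earlier result. We build a
permutation by inserting its letters from largest to smallest, and mirror each
insertion. This defines an involution on all permutations, from which the
required properties can be read off one letter at a time.
\end{abstract}

\section{Introduction}

Let $\Sn$ be the set of permutations of $\{1,\dots,n\}$, written as words. Let
$\Sn(\tau)$ be the set of those that \emph{avoid} $\tau$, that is, have no
subsequence order-isomorphic to $\tau$. A letter of $\pi$ is a \emph{descent
top} if it is immediately followed by a smaller letter, an \emph{ascent top} if
it is immediately preceded by a smaller letter, and a \emph{peak} if it is
both. We write $\DT(\pi)$ and $\AT(\pi)$ for the sets of descent tops and
ascent tops, $\PW(\pi)$ for the word of peaks read from left to right, and
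$\rev$ for reversal of words.

\begin{theorem}[Zhang and Zhao {\cite[Theorems 1.2 and 1.3]{ZZ}}]\label{main}
There are bijections $\Sn(2143)\to\Sn(3421)$ and $\Sn(1243)\to\Sn(3412)$ such
that, whenever $\pi$ is sent to $\sigma$,
\[
\DT(\sigma)=\DT(\pi),\quad \AT(\sigma)=\AT(\pi),\quad
\PW(\sigma)=\rev(\PW(\pi)).
\]
\end{theorem}

In particular, the descent top set, the ascent top set and the peak set are
jointly equidistributed on each pair of classes. This settles two cases of a
conjecture of Burstein \cite[Conjecture 11]{Bu}. Restricting to permutations of
length $2m$ with descent top set $\{2,4,\dots,2m\}$ proves the conjecture of
Burstein and Jones on Dumont permutations of the first kind
\cite[Conjecture 5.1]{BJ}.

\paragraph{Previous proofs.}
That the four classes have the same size is classical; see West \cite{West}.
Dong, Liu and Zhao \cite{DLZ} proved the $2143$--$3421$ case of
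Theorem~\ref{main} without the assertion on ascent tops. They combine an
involution on Cartesian trees with two exchange procedures, which they show to
terminate with an output independent of all choices.

The only proof of the full theorem that we know of is that of \cite{ZZ}. It
composes $n$ block-sorting operators, based on a decomposition of Zhou, Zang
and Yan \cite{ZZY}, and takes eight lemmas. One induction shows that each
operator can be applied. A second, on the structure of all intermediate
permutations, shows that the result avoids the target pattern. A separate
recovery rule gives injectivity, and surjectivity is deduced from West's
theorem.

\paragraph{What is new.}
We replace these arguments by a symmetric rule and a single invariant. The
symmetry supplies the inverse, so West's theorem is not needed. The
construction makes no avoidance hypothesis, so none has to be carried through
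an induction. It also proves more. Say that a letter $x$ is \emph{the $2$ of a
$3412$} in $\pi$ if $\pi$ has a subsequence $a\,b\,y\,x$ with $y<x<a<b$, and
\emph{the $2$ of a $3421$} if $\pi$ has a subsequence $a\,b\,x\,y$ with
$y<x<a<b$.

\begin{theorem}\label{inv}
There is an involution $\pi\mapsto\pi'$ of the whole of $\Sn$ such that
\begin{enumerate}
\item $\DT(\pi')=\AT(\pi)$ and $\AT(\pi')=\DT(\pi)$;
\item a letter is the $2$ of a $3412$ in $\pi$ if and only if it is the $2$ of
a $3421$ in $\pi'$;
\item if $\pi$ avoids $3412$ or avoids $3421$, then $\PW(\pi')=\PW(\pi)$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main} from Theorem~\ref{inv}]
Reversal maps $\Sn(2143)$ onto $\Sn(3412)$ and $\Sn(1243)$ onto $\Sn(3421)$.
It exchanges $\DT$ with $\AT$ and reverses $\PW$. By (ii), the involution
exchanges $\Sn(3412)$ with $\Sn(3421)$. So by (i) and (iii), the single map
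$\pi\mapsto(\rev\pi)'$ gives both bijections.
\end{proof}

The ingredients have well-known sources. Insertion into slots is the encoding
of Fran\c{c}on and Viennot \cite{FV}; see \cite{ALR} for its use on pattern
classes and \cite[Section 3]{Bu} for its use with descent tops. Our locked
slots correspond to the region dominated by a pattern in the arguments of
Babson and West \cite{BW} and Backelin, West and Xin \cite{BWX}. Reversing a
piece is the ``valley hopping'' move of the modified Foata--Strehl action
\cite{FS,Br}. No result of these papers is used below.

\section{Proof of Theorem~\ref{inv}}

\paragraph{Building a permutation.}
We may assume $n\ge1$. Start with the word consisting of one \emph{slot}
$\slot$. For $x=n,n-1,\dots,1$ in turn, \emph{step $x$} replaces one slot by
one of the four \emph{pieces}
\[
x,\qquad x\slot,\qquad \slot x,\qquad \slot x\slot,
\]
and no slot may remain at the end. Two slots are never adjacent, and each slot
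present after step $x$ ends up as a nonempty word in letters smaller than $x$.
Each $\pi\in\Sn$ is therefore built in exactly one way: the word after step $x$
is $\pi$ with every maximal block of adjacent letters smaller than $x$ replaced
by a slot. Thus $x$ is a descent top exactly when its piece ends with a slot,
an ascent top exactly when its piece begins with a slot, and a peak exactly
when its piece is $\slot x\slot$.

At any stage, call a slot \emph{free} if the letters to its left are in
decreasing order. Otherwise some letters $a<b$ occur in this order to its left,
and we call the slot \emph{locked}. The \emph{outline} of the current word is
the subword formed by the free slots and by those letters $x$ that were
inserted as $\slot x\slot$ into a free slot.

\begin{lemma}
If a piece replaces a locked slot, then the slots of the piece are locked and
the outline is unchanged. If it replaces the $j$th free slot, then in the
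outline all slots after the $j$th are erased, and the $j$th is replaced by
\[
\text{the empty word},\qquad \slot,\qquad \slot,\qquad \slot x\slot,
\]
according as the piece is $x$, $x\slot$, $\slot x$ or $\slot x\slot$.
\end{lemma}

\begin{proof}
Slots to the left of the chosen slot keep their status. If the chosen slot is
locked, the pair that locks it also locks the slots of the piece, and it locks
all later slots both before and after the step. If the chosen slot is free, the
letters to its left decrease and exceed $x$, so the slots of the piece are
free. Each later slot is separated from the chosen one by a letter $b>x$, and
so is now locked by the pair $x<b$.
\end{proof}

\paragraph{The involution.}
Build $\pi'$ alongside $\pi$ by the following rule.
\begin{quote}\itshape
At each step, use the reverse of the piece used for $\pi$. If $\pi$ uses the
$j$th free slot from the left, use the $j$th free slot from the left. If $\pi$
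uses the $j$th locked slot from the left, use the $j$th locked slot from the
right.
\end{quote}
We claim that \emph{the two words always have the same number of slots and the
same outline}. This is true at the start. If it is true before a step, then the
two words have equally many free slots and equally many locked slots, so the
rule can be applied. It remains true after the step, because a piece and its
reverse contain equally many slots and, by the Lemma, have the same effect on
the outline.

In particular no slot remains at the end, so $\pi'\in\Sn$. When there are
$\ell$ locked slots, the rule matches the $j$th of them in one word with the
$(\ell+1-j)$th in the other. The rule is thus symmetric in the two words, and
$\pi''=\pi$.

\paragraph{Proof of (i).}
A piece begins with a slot if and only if its reverse ends with one, and vice
versa.

\paragraph{Proof of (ii).}
Consider either of the two words just after step $x$. Its letters other than
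$x$ are those larger than $x$, and its slots mark where the smaller letters
lie. So, in the finished permutation, $x$ is the $2$ of a $3412$ if and only if
this word has a subsequence $a\,b\,\slot\,x$ with $a<b$. Likewise $x$ is the
$2$ of a $3421$ if and only if it has a subsequence $a\,b\,x\,\slot$ with
$a<b$.

If $x$ went into a free slot, then neither subsequence occurs in either word.
Otherwise $x$ went into a locked slot in both words, and in each of them the
conditions read
\begin{equation}\label{test}
\begin{aligned}
x\text{ is the $2$ of a $3412$}&\iff\text{there is a locked slot to the left of }x,\\
x\text{ is the $2$ of a $3421$}&\iff\text{there is a locked slot to the right of }x.
\end{aligned}
\end{equation}
Suppose $\pi$ used the $j$th locked slot from the left. In the word for $\pi$,
the number of locked slots to the left of $x$ is $j$ if the piece begins with a
slot, and $j-1$ if not. By the rule, this is also the number of locked slots to
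the right of $x$ in the word for $\pi'$. This proves (ii).

\paragraph{Proof of (iii).}
If $\pi$ avoids one of $3412$ and $3421$, then $\pi'$ avoids the other, by (ii)
and $\pi''=\pi$. By \eqref{test}, inserting $\slot x\slot$ into a locked slot
produces both patterns. Hence all peaks of $\pi$ and of $\pi'$ were inserted
into free slots. The two final outlines are therefore $\PW(\pi)$ and
$\PW(\pi')$, and we have seen that they are equal. \qed

\section{An example and a comparison}

The table shows the construction for $\pi=3564271\in\mathcal S_7(3412)$, with
locked slots drawn in black.
\[
\begin{array}{clll}
\toprule
\text{after step}&\text{word for }\pi&\text{word for }\pi'&\text{common outline}\\
\midrule
7&\slot7\slot&\slot7\slot&\slot7\slot\\
6&\slot6\slot7\lock&\slot6\slot7\lock&\slot6\slot7\\
5&\slot56\lock7\lock&5\slot6\lock7\lock&\slot67\\
4&\slot564\lock7\lock&5\slot6\lock7\lock4&\slot67\\
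3&3564\lock7\lock&536\lock7\lock4&67\\
2&356427\lock&536\lock724&67\\
1&3564271&5361724&67\\
\bottomrule
\end{array}
\]
So the first bijection of Theorem~\ref{main} sends $\rev\pi=1724653$ to
$5361724$. Both have descent tops $\{5,6,7\}$ and ascent tops $\{4,6,7\}$, and
their peak words are $76$ and $67$.

We close with a remark that is not needed for the proof: on $\Sn(3412)$, our
involution agrees with the map $T_1\circ\dots\circ T_n$ of \cite{ZZ}. After
step $x$, each slot in the word for $\pi$ stands for a block of $\pi$, and
since $\pi$ avoids $3412$ the locked blocks concatenate to a decreasing word.
Put these blocks into the slots of the word for $\pi'$, the free ones in the
same order and the locked ones in reverse order. By downward induction on $x$,
the result is $(T_x\circ\dots\circ T_n)(\pi)$. Indeed, $T_x$ reverses the piece
of $x$, leaving the contents of its slots in order, and sorts the later blocks
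into increasing order. If $x$ goes into a free slot, these later blocks are
exactly the locked ones after step $x$. If not, $x$ begins the first locked
block of $\pi$, which has been placed last, so there is nothing to sort. Thus
Theorem~\ref{inv} also shows that the bijection of Zhang and Zhao and its
inverse are restrictions of one involution of $\Sn$.

\end{document}
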